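\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Convexity of a complex space and of its normalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We study which convexity properties of a complex space $X$ can be read on its normalisation $\hat X$. The model is Narasimhan's theorem~\cite{Na}: $X$ is Stein if and only if $\hat X$ is. Stein spaces are the case $q=1$ of the $q$-complete spaces of Andreotti and Grauert~\cite{AG}. It is well known that $q$-completeness passes from $X$ to any space which is finite over $X$. For $q>1$ the converse is an old problem, see~\cite{Co},~\cite{Va2}: if $\hat X$ is $q$-complete, is $X$ also $q$-complete?

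Let $n=\dim X$. The answer is positive for $q\geq n$, because by Greene--Wu~\cite{GW}, Ohsawa~\cite{Oh} and Demailly~\cite{De} the only obstruction in this range is a compact component of dimension $q$. Two weaker properties are known to descend under finite surjections: cohomological $q$-completeness~\cite{Ba},~\cite{Va1} and $q$-completeness with corners~\cite{Va2}. Smoothing the corners by the theorem of Diederich and Forn\ae ss~\cite{DF} gives $(n-[n/q]+1)$-completeness, which for $n/2<q<n$ is only $n$-completeness. Thus the first open case is that of $2$-complete threefolds. We prove the following theorem:\\

\noindent\textbf{Theorem A.} {\it Let $\pi:X'\to X$ be a finite surjective holomorphic mapping. Suppose that $\pi$ is injective over the complement of $A_0\cup A_1$, where $A_0$ and $A_1$ are closed analytic subsets of $X$, the first is Stein and the second has dimension at most $q$. Then $X$ is $q$-complete if and only if $X'$ is.}\\

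\noindent\textbf{Corollary B.} {\it A complex space $X$ of dimension $n$ is $q$-complete if and only if its normalisation is, in each of the following cases:
\begin{itemize}
\item $q=n-1$ and $n$ is arbitrary;
\item $n\leq 3$ and $q$ is arbitrary;
\item $X$ is locally irreducible outside a Stein analytic subset, and $n$, $q$ are arbitrary.
\end{itemize}}

\vspace{.25cm}

This settles the problem for threefolds, and for $q=n-1$ in all dimensions. We do not settle it in general. For $2\leq q\leq n-2$ it remains open when the branches of $X$ meet along a non-Stein set of dimension larger than $q$.

The difficulty is that $q$-convex functions do not form a convex cone. A $q$-convex function on $X'$ gives several functions on the multiple locus of $\pi$, one for each sheet, and their positive directions are unrelated. We stratify $\pi$ and make the function descend along one stratum at a time. On a stratum of dimension $q$ we build a function which shares a positive direction with each sheet separately, by a many-sheeted form of the construction of subharmonic exhaustions in~\cite{GW},~\cite{De}. Patching functions with common positive directions, with the help of a logarithmic pole, is a technique of Peternell~\cite{Pe} and Demailly~\cite{De}.

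For hyperconvex spaces in the sense of Stehl\'e~\cite{St} the obstacle is different: the logarithmic pole has to be inserted without destroying the boundary values. Here the analogue of Narasimhan's theorem holds without restrictions:\\

\noindent\textbf{Theorem C.} {\it Let $\pi:X'\to X$ be a finite surjective holomorphic mapping. Then $X$ is hyperconvex if and only if $X'$ is.}

\section{Setting}

Complex spaces are reduced, finite dimensional and countable at infinity. A finite mapping is a proper mapping with finite fibres. A function is smooth if it extends smoothly to the ambient space of local embeddings. We write $Lf(v)$ for the Levi form of $f$ on a vector $v$. An exhaustion is a continuous real function with compact sublevel sets.

\begin{definition}
A smooth function is {\em $q$-convex} if near each point it has an extension, in some local embedding, whose Levi form is positive definite on a linear subspace of codimension at most $q-1$. A space is {\em $q$-complete} if it has a $q$-convex exhaustion.

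A space is {\em hyperconvex} if it is Stein and has a continuous negative plurisubharmonic function which tends to $0$ at infinity.
\end{definition}

By the maximum principle, a $q$-complete space has no compact analytic subset of dimension $q$.

We fix a finite surjection $\pi:X'\to X$. For $A\subset X$ we put $A':=\pi^{-1}(A)$, with the reduced structure if $A$ is analytic. As $\pi$ is proper, every neighbourhood of $A'$ contains $U'$ for some neighbourhood $U$ of $A$.

We also fix a regularised maximum $\widetilde{\max}:\RR^2\to\RR$. It is smooth and convex, its partial derivatives are non-negative with sum $1$, it is not smaller than the maximum, and $\widetilde{\max}(a,b)=\max(a,b)$ for $|a-b|\geq 1$.

\section{Convexity over the base}

The pull-back of a $q$-convex function need not be $q$-convex where $\pi$ is not an immersion. We work with a class which contains both kinds of functions.

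\begin{definition}
A {\em frame} at $x\in X'$ consists of
\begin{enumerate}[(i)]
\item local embeddings of $X$ in $\CC^N$ near $\pi(x)$ and of $X'$ in $\CC^N\times\CC^M$ near $x$, in which $\pi$ is induced by the first projection $p$;
\item a linear subspace $H\subset\CC^N\times\CC^M$ of codimension at most $q-1$.
\end{enumerate}
A smooth function on $X'$ is {\em convex in the frame} if it has an extension $\varphi$ such that, for some $c>0$,
\begin{equation}\label{frame}
L\varphi(v)\geq c\,|p(v)|^2\qquad\text{for all } v\in H
\end{equation}
at all points of $X'$ near $x$. It is {\em $q$-convex over $X$} if at every point it is convex in some frame.
\end{definition}

A $q$-convex function on $X'$ is $q$-convex over $X$. Indeed, let $\varphi(z)$ be an extension to $\CC^M$ with Levi form positive on $H_0$, and extend $\pi$ holomorphically. Embed $X'$ by $(\pi,z)$. Then the extension $\varphi(z)+|w-\pi(z)|^2$ has Levi form positive on $\CC^N\times H_0$.

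If two functions are convex in the same frame, so is their regularised maximum. If $\varphi$ satisfies (\ref{frame}) and $\chi$ is convex and increasing, then $\chi(\varphi)$ satisfies it with $c\chi'(\varphi)$ in place of $c$.

\begin{definition}
Let $B\subset X$ be a closed analytic subset. A smooth exhaustion $\varphi$ of $X'$ {\em descends along $B$} if it is $q$-convex over $X$, and there is a $q$-convex function $\varphi_0$ on a neighbourhood $N$ of $B$ such that $\varphi=\varphi_0\circ\pi$ on $N'$.
\end{definition}

A $q$-convex exhaustion of $X'$ descends along the empty set. If some exhaustion descends along $X$, then $X$ is $q$-complete. To enlarge $B$ we need two auxiliary functions. The first comes from~\cite{Pe},~\cite{De}.

\begin{lema}\label{pole}
Let $S\subset X$ be a closed analytic subset. There is a continuous function $\lambda:X\to[-\infty,\infty)$, equal to $-\infty$ on $S$ and smooth on $X\setminus S$, with the following property. In any local embedding, near any point of $X$, it has an extension whose Levi form is uniformly bounded below on $X\setminus S$.
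\end{lema}
\begin{proof}
Take a locally finite family of smooth functions $\sigma_j\geq0$ with small compact supports and no common zero. Let $f_j$ be a tuple generating the ideal of $S$ near the support of $\sigma_j$, and define $\lambda:=\log\sum_j\sigma_j^2|f_j|^2$. We extend it by the same formula. The function $\log\sum e^{t_j}$ is convex and increasing in each $t_j$, and $\log|f_j|^2$ is plurisubharmonic. Hence
\[
L\lambda\geq\frac{\sum_j 2\,(\sigma_jL\sigma_j-|\partial\sigma_j|^2)\,|f_j|^2}{\sum_j\sigma_j^2|f_j|^2}.
\]
The right hand side is locally bounded, since the functions $|f_j|$ are locally comparable on $X$.
\end{proof}

The second adds positivity in the directions normal to an analytic set, at an arbitrarily small cost elsewhere.

\begin{lema}\label{normal}
Let $\sigma$ be a smooth real function with compact support in $X$. Let $f$ be a tuple of holomorphic functions near $(\mathrm{supp}\,\sigma)'$ and let $C>0$. For $0<\delta<1$ define
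\[
\theta_\delta:=2C\,(\sigma\circ\pi)^2\bigl(\sqrt{\delta^2+\delta|f|^2}-\delta\bigr)\geq0 .
\]
In any frame, the extension given by the same formula satisfies:
\begin{enumerate}[(i)]
\item $L\theta_\delta=C\sigma^2|df|^2$ at the zeros of $f$;
\item $L\theta_\delta(v)\geq-C_1\sqrt\delta\,|p(v)|^2$, with $C_1$ locally uniform and independent of $\delta$.
\end{enumerate}
\end{lema}
\begin{proof}
Put $g:=\sqrt{\delta^2+\delta|f|^2}$. The expansion $g=\delta+|f|^2/2+O(|f|^4)$ gives (i). As $\log g$ is plurisubharmonic, we have $Lg\geq|\partial g|^2/g$. Therefore
\[
L\bigl(\sigma^2(g-\delta)\bigr)\geq\frac{\sigma^2|\partial g|^2}{g}-4|\sigma|\,|\partial\sigma|\,|\partial g|-g\,|L(\sigma^2)|
\geq-g\bigl(4|\partial\sigma|^2+|L(\sigma^2)|\bigr).
\]
This gives (ii), because $\sigma$ depends only on the first factor and $g=O(\sqrt\delta)$.
\end{proof}

\section{Descent along a stratum}

\subsection{Patching with a function on the base}

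\begin{lema}\label{patch}
Let $S\subset X$ be a closed analytic subset. Let $\varphi$ be an exhaustion of $X'$ which is $q$-convex over $X$. Let $\psi$ be a $q$-convex function near $S$ whose restriction to $S$ is an exhaustion. Suppose that at each point of $S'$ the functions $\varphi$ and $\psi\circ\pi$ are convex in a common frame. Then $X'$ has an exhaustion which descends along $S$.
\end{lema}
\begin{proof}
Convexity in a frame is an open condition. Hence $S$ has an open neighbourhood $U$ such that $\psi$ is $q$-convex near $\overline U$, it is an exhaustion of $\overline U$, and common frames exist at all points over $\overline U$. Cover $X'$ by a locally finite family of compact neighbourhoods, on each of which $\varphi$ satisfies (\ref{frame}) in a fixed frame. We include in the family a covering of $(\overline U)'$ with common frames.

Take $\lambda$ from Lemma~\ref{pole} and define
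\[
w:=\chi(\varphi)+\lambda\circ\pi ,
\]
with $\chi$ smooth, convex and increasing. In each frame we have $L(\lambda\circ\pi)(v)\geq-C|p(v)|^2$ outside $S'$. Since $\varphi$ is an exhaustion, we can choose $\chi$ and $\chi'$ so large that:
\begin{itemize}
\item outside $S'$, the function $w$ is convex in all the chosen frames;
\item $w>\psi\circ\pi+1$ on $(\partial U)'$;
\item $w\geq\varphi$ outside $U'$.
\end{itemize}
Define a new function as $\widetilde{\max}(w,\psi\circ\pi)$ on $U'$ and as $w$ outside $U'$. It is smooth by the second condition, and it is an exhaustion by the third. It equals $\psi\circ\pi$ near $S'$, because $w$ tends to $-\infty$ there. By the first condition it is $q$-convex over $X$.
\end{proof}

\subsection{Reduction to the tangent directions}

We say that a pair $B\subset S$ of closed analytic subsets of $X$ is a {\em stratum of dimension $d$} if $S\setminus B$ is a manifold of pure dimension $d$ and $S'\setminus B'\to S\setminus B$ is an unramified covering.

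In this case we identify $T_xS'$ with $T_{\pi(x)}S$ for $x\in S'\setminus B'$. As $p$ is injective on $T_xS'$, a function which is $q$-convex over $X$ restricts to a $q$-convex function on $S'\setminus B'$.

\begin{prop}\label{step}
Let $B\subset S$ be a stratum. Let $\varphi$ descend along $B$, with $\varphi=\varphi_0\circ\pi$ near $B'$. Suppose that $S$ has a smooth exhaustion $\psi$ such that:
\begin{enumerate}[(i)]
\item $\psi=\varphi_0$ on a neighbourhood of $B$ in $S$;
\item for each $x\in S'\setminus B'$ there is a subspace $P_x\subset T_xS'$, of codimension at most $q-1$, on which the Levi forms of $\varphi|_{S'}$ and $\psi\circ\pi$ are both positive definite.
\end{enumerate}
Then $X'$ has an exhaustion which descends along $S$.
\end{prop}
\begin{proof}
By a partition of unity we extend $\psi$ to a smooth function on $X$, so that $\psi=\varphi_0$ and $\varphi=\varphi_0\circ\pi$ over a neighbourhood $N$ of $B$. Write $S=E_0\cup E_1$ with $E_0$, $E_1$ closed, $E_0\subset N$ and $E_1\cap B=\emptyset$. We modify $\varphi$ and $\psi$ so that Lemma~\ref{patch} applies.

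\noindent\textbf{Step 1.} We find common frames over $E_1$. Let $x\in E_1'$ and $y=\pi(x)$. Take local embeddings as in the definition of a frame. Let $H_1\subset\CC^N$ be the sum of $P_x$ and a complement of $T_yS$, and put $H:=H_1\times\CC^M$. Then $H$ has codimension at most $q-1$, and
\[
H_1\cap T_yS=P_x,\qquad H\cap T_xS'=P_x .
\]
Let $g$ generate the ideal of $S$ near $y$, and let $f$ generate the ideal of $S'$ near $\pi^{-1}(y)$. Let $h$ and $h'$ generate the ideals of $X$ and $X'$ in the ambient spaces. The common kernel of $dg,dh$ is $T_yS$, and that of $df,dh'$ is $T_xS'$. Thus, by (ii), for $C$ large we have
\begin{equation}\label{pos}
\begin{aligned}
L\psi+C|dh|^2+C|dg|^2&>0\quad\text{on }H_1,\\
L\varphi+C|dh'|^2+C|df|^2&>0\quad\text{on }H.
\end{aligned}
\end{equation}
These inequalities persist at nearby points of $S$ and $S'$. The terms in $h$ and $h'$ come from a mere change of the extensions of $\psi$ and $\varphi$.

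Cover $E_1'$ by a locally finite family of such neighbourhoods, with data $f_j,g_j,C_j$. Choose cut-off functions $\sigma_j$ on $X$, equal to $1$ on the images of these neighbourhoods and with locally finite supports. Define
\[
\psi_1:=\psi+\sum_jC_j\sigma_j^2|g_j|^2,\qquad \varphi_1:=\varphi+\sum_j\theta_j ,
\]
where $\theta_j$ is given by Lemma~\ref{normal} for $\sigma_j,f_j,C_j$ and some $\delta_j$. At points of $S$, respectively $S'$, every added term has a non-negative Levi form. By (\ref{pos}) and Lemma~\ref{normal}(i), at each point of $E_1'$ the function $\varphi_1$ has an extension with Levi form positive definite on $H$. At the image point the same is true of $\psi_1$ on $H_1$. Hence $\psi_1$ is $q$-convex there, and $\varphi_1$ and $\psi_1\circ\pi$ are convex in a common frame. This holds for any choice of the $\delta_j$.

\noindent\textbf{Step 2.} We choose the $\delta_j$. Over $E_0$ we use frames with $H=H_0\times\CC^M$, where $L\varphi_0$ is positive on $H_0$. The function $\varphi$ is convex in them. So is $\psi_1\circ\pi$, and $\psi_1$ is $q$-convex along $E_0$, because $L\psi_1\geq L\varphi_0$ at the points of $E_0$.

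Cover $E_0'$ by a locally finite family of compact neighbourhoods with such frames. Cover $X'$ by another one, with frames in which $\varphi$ is convex. By Lemma~\ref{normal}(ii), if the $\delta_j$ are small enough then $\varphi_1$ satisfies (\ref{frame}) on each of these sets, with half the constant of $\varphi$.

Finally, $\varphi_1\geq\varphi$ is an exhaustion and $\psi_1|_S=\psi|_S$. Lemma~\ref{patch} applies to $\varphi_1$ and $\psi_1$.
\end{proof}

\noindent\textbf{Notation.} Let $B\subset S$ be a stratum and let $\varphi$ descend along $B$. We denote by $\bar\varphi$ the function on $S$ whose value at $y$ is the mean of $\varphi$ on $\pi^{-1}(y)$. It equals $\varphi_0$ near $B$, it is smooth, and it is an exhaustion.

If $d<q$, then $\psi=\bar\varphi$ satisfies the hypotheses of Proposition~\ref{step} with $P_x=0$. It satisfies them as well if the covering has one sheet, since then $\bar\varphi\circ\pi=\varphi|_{S'}$.

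\section{Strata of dimension $q$}

\begin{prop}\label{top}
Suppose that $X'$ is $q$-complete. Let $B\subset S$ be a stratum of dimension $q$ and let $\varphi$ descend along $B$. Then there is a function $\psi$ satisfying the hypotheses of Proposition~\ref{step}.
\end{prop}
\begin{proof}
Put $M:=S\setminus B$. At each point of $M'$ the Levi form of $\varphi|_{M'}$ has a positive eigenvalue, so its trace is positive for a suitable Hermitian metric. This condition is open, and it is convex in the dual metric. A partition of unity gives a Hermitian metric on $M'$ such that $\Delta\varphi>0$, where $\Delta$ is the trace of the Levi form. The metric need not come from $M$.

We call a function $\beta$ on $M$ {\em subharmonic at $y$} if $\Delta(\beta\circ\pi)\geq0$ at all points of $\pi^{-1}(y)$. We call it {\em strictly subharmonic} at $y$ if all these inequalities are strict.

It is enough to find a smooth function $\psi\geq\bar\varphi$ on $S$ which equals $\bar\varphi$ near $B$ and is strictly subharmonic on $M$. Indeed, by the Toeplitz--Hausdorff theorem the set
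\[
\{(L\varphi(v),L(\psi\circ\pi)(v)):v\in T_xM',\ |v|=1\}\subset\RR^2
\]
is convex. Averaging over an orthonormal basis, we see that it contains $(\Delta\varphi,\Delta(\psi\circ\pi))/q$. Thus both forms are positive on some line $P_x$, which has codimension $q-1$.

Let $N$ be an open neighbourhood of $B$ over which $\varphi=\varphi_0\circ\pi$. The function $\bar\varphi$ is already strictly subharmonic on $M\cap N$. The remaining set $F:=S\setminus N$ is closed in $S$ and contained in $M$. By a {\em ball} we mean a coordinate ball which is relatively compact in a chart of $M$.

\noindent\textbf{Step 1.} Let $W$ be a ball and let $Q\subset W$ be a compact set with non-empty interior. We construct a smooth function $\beta\geq0$ with support $\overline W$ which is strictly subharmonic on $W\setminus Q$.

After an automorphism of the ball we may assume that $W=\{|z|<1\}$ and that $Q$ is a neighbourhood of $0$. Put $r:=(1-|z|^2)^{-1}$, and let $\beta:=e^{-ar}$ on $W$ and $\beta:=0$ elsewhere. On each of the finitely many sheets over $W$ we have
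\[
\Delta\beta=\beta\,\bigl(a^2|\partial r|^2-a\Delta r\bigr).
\]
Outside $Q$ we have $|\partial r|^2\geq cr^4$ and $|\Delta r|\leq Cr^3$ on all the sheets. Any large $a$ will do.

\noindent\textbf{Step 2.} A {\em chain} is a sequence of balls $W_1,W_2,\dots$ which is locally finite in $S$ and satisfies $W_i\cap W_{i+1}\neq\emptyset$. To a chain we attach a smooth function $\beta\geq0$, supported in $\bigcup\overline W_i$, which is subharmonic on $M$ and strictly subharmonic on $W_1$.

Choose pairwise disjoint compact sets $Q_i\subset W_i\cap W_{i+1}$ with non-empty interior. Let $\beta_i$ be the function of Step 1 for $(W_i,Q_i)$, and put $\beta:=\sum c_i\beta_i$. On $Q_i$ only the term $\beta_i$ can fail to be subharmonic, while $\beta_{i+1}$ is strictly subharmonic there. So we take $c_1=1$ and choose each $c_{i+1}$ large in terms of $c_i$.

\noindent\textbf{Step 3.} Cover $F$ by a family of balls $W^k$ which is locally finite in $S$. We show that each $W^k$ starts a chain, in such a way that the balls of all these chains together form a locally finite family in $S$.

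The irreducible components of $S$ are locally finite, so we may work in one component $Z\not\subset B$. It has dimension $q$. It is not compact, since otherwise $Z'$ would be a compact analytic subset of dimension $q$ in $X'$. Its normalisation $\hat Z$ is connected, locally connected and non-compact. We identify $Z\cap M$ with the complement of a nowhere dense analytic subset of $\hat Z$. By normality, removing this subset does not disconnect any connected open subset of $\hat Z$.

Exhaust $\hat Z$ by compact sets $\emptyset=K_0\subset K_1\subset\cdots$ whose complements have no relatively compact components. Every component of $\hat Z\setminus K_m$ then contains a component of $\hat Z\setminus K_{m+1}$. Hence a ball in $\hat Z\setminus K_m$ can be joined, by finitely many successively overlapping balls in $M\setminus K_m$, to a ball in $M\setminus K_{m+1}$. Repeating this we obtain a chain which avoids $K_m$. For $W^k$ we use the largest $m$ with $W^k\cap K_m=\emptyset$. Each $K_m$ meets only finitely many of the $W^k$, so it meets only finitely many balls in all.

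\noindent\textbf{Step 4.} Let $\beta^k$ be the function attached to the chain of $W^k$. Write $F$ as a union of compact sets $F^k\subset W^k$. Choose $a_k>0$ such that $\bar\varphi+a_k\beta^k$ is strictly subharmonic on $F^k$, and define
\[
\psi:=\bar\varphi+\sum_ka_k\beta^k .
\]
The sum is locally finite in $S$ and its support is a closed set disjoint from $B$. Every $\beta^k$ is non-negative and subharmonic, so $\psi$ has the required properties.
\end{proof}

\section{Descent of $q$-completeness}

\begin{proof}[Proof of Theorem A]
If $X$ is $q$-complete, then so is any space finite over $X$ (see~\cite{Va2}). Suppose that $X'$ is $q$-complete.

By Siu's theorem~\cite{Si}, the Stein subvariety $A_0$ has a Stein neighbourhood. Let $\psi$ be a smooth strictly plurisubharmonic exhaustion of this neighbourhood. Then $\psi\circ\pi$ is convex in every frame, whatever the subspace $H$. By Lemma~\ref{patch} there is an exhaustion of $X'$ which descends along $A_0$.

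Now we stratify $\pi$. Put $T_n:=X$, where $n=\dim X$. Given a closed analytic set $T_d$ of dimension at most $d$, let $T_{d-1}$ be the union of:
\begin{itemize}
\item the singular locus of $T_d$ and its components of dimension less than $d$;
\item the images of the singular locus of $T_d'$ and of its components of dimension less than $d$;
\item the image of the set where $\pi|_{T_d'}$ is not an immersion.
\end{itemize}
As $\pi$ is finite, $T_{d-1}$ is a closed analytic set of dimension at most $d-1$. Put $S_d:=T_d\cup A_0$. Then
\[
A_0=S_{-1}\subset S_0\subset\dots\subset S_n=X,
\]
and each pair $S_{d-1}\subset S_d$ is a stratum of dimension $d$, possibly empty.

Suppose that some exhaustion descends along $S_{d-1}$. If $d<q$, we apply Proposition~\ref{step} with $\psi=\bar\varphi$. If $d=q$, we apply it with the function of Proposition~\ref{top}. If $d>q$, every connected component of $S_d\setminus S_{d-1}$ has a point outside $A_0\cup A_1$. The covering then has one sheet, and we take $\psi=\bar\varphi$ again.

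In all cases we get an exhaustion which descends along $S_d$. For $d=n$ this says that $X$ is $q$-complete.
\end{proof}

\begin{proof}[Proof of Corollary B]
The normalisation is injective over the points where $X$ is locally irreducible. This gives the third case, with $A_1=\emptyset$. For $q\geq n-1$ take $A_0=\emptyset$ and $A_1=\mathrm{Sing}\,X$. If $n\leq3$, the only value left is $q=1$, which is Narasimhan's theorem.
\end{proof}

Taking for $X'$ the disjoint union of the irreducible components of $X$, we see also that a space of dimension $n$ is $(n-1)$-complete if and only if each of its irreducible components is.

\section{Descent of hyperconvexity}

We use two published results on plurisubharmonic functions on complex spaces. Decreasing limits and locally uniform limits of plurisubharmonic functions are plurisubharmonic~\cite{FN}. A continuous strictly plurisubharmonic function on a closed analytic subset extends to a function of the same kind on a neighbourhood of it~\cite{Ri}.

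\begin{lema}\label{slow}
Let $S$ be hyperconvex, and let $m:S\to(0,\infty)$ be bounded and tend to $0$ at infinity. There is a continuous strictly plurisubharmonic function $v<0$ on $S$ such that $v$ and $m/v$ tend to $0$ at infinity.
\end{lema}
\begin{proof}
Let $v_0$ be as in the definition of hyperconvexity. For $j\geq1$ choose a smooth strictly plurisubharmonic function $\rho_j$ on the Stein space $S$ such that $-1<\rho_j<-1/2$ on the compact set $\{jv_0\leq-1/2\}$. Define $b_j:=\max(\rho_j,jv_0)$ on this set and $b_j:=jv_0$ outside it.

Then $b_j$ is continuous and plurisubharmonic, takes values in $(-1,0)$ and tends to $0$ at infinity. It equals $\rho_j$ on $\{jv_0<-1\}$. Choose $j_1<j_2<\cdots$ such that $\{m\geq4^{-i}\}\subset\{j_iv_0<-1\}$, and put $v:=\sum_i2^{-i}b_{j_i}$. Near each point some term is strictly plurisubharmonic. Where $4^{-i}\leq m<4^{1-i}$ we have $|v|\geq2^{-i-1}$, and hence $m/|v|\leq2^{3-i}$.
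\end{proof}

\begin{proof}[Proof of Theorem C]
By~\cite{Na}, $X$ is Stein if and only if $X'$ is. If $X$ is hyperconvex, we pull back its function to $X'$. Suppose that $X'$ is hyperconvex. We argue by induction on $\dim X$, the case of dimension $0$ being trivial.

\noindent\textbf{Step 1.} We show that the normalisation $\nu:\hat X\to X$ has a hyperconvex source. Let $Y$ be the union of those components of the normalisation of $X'$ which map onto irreducible components of $X$. The mapping $Y\to X$ lifts to a finite, open and surjective mapping $Y\to\hat X$. Pull back to $Y$ the function given on $X'$, and let $u$ be its maximum on the fibres over $\hat X$.

Then $u$ is continuous and negative, and it tends to $0$ at infinity. It is plurisubharmonic outside a nowhere dense analytic set, and hence on the whole normal space $\hat X$.

\noindent\textbf{Step 2.} Put $S:=\mathrm{Sing}\,X$, and write $\hat A:=\nu^{-1}(A)$ for $A\subset X$. As $S'$ is hyperconvex, so is $S$ by induction. Apply Lemma~\ref{slow} with $m$ the maximum of $|u|$ on the fibres of $\nu$. Multiply the resulting function $v$ by a large constant and extend it to a neighbourhood of $S$.

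We obtain an open set $U\supset S$ and a continuous negative plurisubharmonic function $v$ near $\overline U$ with the following properties. Over $\overline U$ we have $u>\frac12v\circ\nu$, and both $v\circ\nu$ and $u/(v\circ\nu)$ tend to $0$ at infinity.

\noindent\textbf{Step 3.} As $\hat X$ is Stein and finite dimensional, $\hat S$ is the zero set of a finite tuple $f$ of holomorphic functions. For $j\geq1$ put
\[
G_j:=(\hat X\setminus\hat U)\cup\{|f|\geq1/j\}.
\]
We construct a continuous plurisubharmonic function $w_j$ with $u\leq w_j<0$, equal to $u$ on $\hat S$, and such that
\begin{equation}\label{small}
w_j>-2^{-j}\ \text{ on }G_j,\qquad w_j>2^{-j-1}\,v\circ\nu\ \text{ on }\nu^{-1}(\partial U).
\end{equation}

By Step 2, the function $u$ itself satisfies these inequalities outside a compact set. So it is enough to have $w_j>-\epsilon$ on $K$, for a certain $\epsilon>0$ and a certain compact set $K$ disjoint from $\hat S$.

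Take $0<\eta<\epsilon/3$. Take $a>0$ so small that $a\log|f|<\eta$ on $\{u\leq-\eta\}$ and $a\log|f|>-\eta$ on $K$. Define
\[
w_j:=\max(u,\ a\log|f|-2\eta)\ \text{ on }\{u\leq-\eta\},\qquad w_j:=u\ \text{ elsewhere}.
\]
Along $\{u=-\eta\}$ the first entry of the maximum is strictly larger, so $w_j$ is continuous and plurisubharmonic. On $K$ we have $w_j>-3\eta$, as required.

\noindent\textbf{Step 4.} The function $w:=u+\sum_jw_j$ is negative and plurisubharmonic, and it is $-\infty$ on $\hat S$. By (\ref{small}) the series converges uniformly on each $G_j$. Hence $w$ is continuous outside $\hat S$, and it tends to $0$ at infinity in $\hat X\setminus\hat U$. Over $\partial U$ we have
\[
w>\Bigl(\frac12+\sum_{j\geq1}2^{-j-1}\Bigr)\,v\circ\nu=v\circ\nu .
\]
Thus the function equal to $\max(w,v\circ\nu)$ on $\hat U$ and to $w$ outside $\hat U$ is continuous, negative and plurisubharmonic, and it tends to $0$ at infinity. It equals $v\circ\nu$ near $\hat S$, and $\nu$ is biholomorphic over $X\setminus S$. It therefore comes from a function on $X$ with the same properties, and $X$ is hyperconvex.
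\end{proof}

\end{document}
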